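\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Zeros of the heat kernel coefficients for deformed spheres}\\
\medskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\bf Abstract}
\begin{quotation}
We find the deformations of a sphere at which a given coefficient $a_n$
of the scalar heat kernel expansion vanishes. They remove the conformal
anomaly on the $2n$-dimensional product of the sphere with flat space.
For the conical two- and three-spheres and the squashed three-sphere we
solve the problem for every $n$. In all higher dimensions we solve it for
large $n$. A conical deformation of $S^d$ gives exactly one zero, and a
squashing of $S^{2N+1}$ gives exactly $N-1$ or $N$ zeros, according to
the parity of $n+N$. We determine the limiting positions of all these
zeros. In the squashed case $N-1$ of them are governed by a Hermite
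polynomial.
\end{quotation}

\newpage

The behaviour of the heat kernel at small times controls the ultraviolet
divergences and the anomalies of a quantum field \cite{Gi,CD}. For the
scalar Laplacian $\Delta$ on a compact $d$-dimensional space $M$ of
volume $V$ we write
\begin{equation}
K(t)={\rm Tr}\,e^{t\Delta}\sim\frac{V}{(4\pi t)^{d/2}}
\sum_{n=0}^\infty a_nt^n,\qquad a_0=1 .
\end{equation}
A flat factor does not change the $a_n$. For a minimally coupled scalar
field on $R^{2n-d}\times M$, the logarithmic divergence of the effective
action and the conformal anomaly averaged over $M$ are therefore
proportional to $a_n$. Shtykov and Vassilevich \cite{SV} found
numerically that $a_3$ and $a_4$ vanish on suitable two-spheres with
conical points, and they showed that $a_2$ has no zero on the squashed
three-sphere. These three cases do not tell us in which dimensions the
anomaly can be removed, or in how many ways.

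In this letter we count and locate the zeros of $a_n$ for both kinds of
deformation, on spheres of arbitrary dimension. The conical sphere
$\tilde S^d_\rho$, $\rho>0$, is obtained from a circle of length
$2\pi/\rho$ by applying $d-1$ times the suspension
$ds^2\mapsto dx^2+\sin^2x\,ds^2$. The squashed (Berger) sphere
$S^{2N+1}_\omega$, $\omega>-1$, is obtained from the unit sphere by
multiplying the length of the Hopf circles by $(1+\omega)^{-1/2}$.
We prove the following two statements.

\medskip\noindent
{\bf (A)} {\it Let $d\ge2$ and $n\ge10d^2$. On $\tilde S^d_\rho$ the
coefficient $a_n$ has exactly one zero $\rho_n>0$, and it is simple. As
$n\to\infty$,
$$
\rho_n\to\tfrac12\quad(d\ \hbox{even}),\qquad
\rho_n\to1\quad(d\ \hbox{odd}).
$$
For $d=2$ there is no zero if $n\le2$ and exactly one for every $n\ge3$,
with
\begin{equation}\label{rate}
\rho_n-\frac12\sim\frac{4n}{\pi^2\,4^n}.
\end{equation}
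For $d=3$ there is no zero if $n\le3$, and $\rho_n=\sqrt{1-3/n}$ is the
only zero if $n\ge4$.}

\medskip\noindent
{\bf (B)} {\it For each $N\ge1$ there is an $n_0(N)$, with $n_0(1)=1$,
such that for $n\ge n_0(N)$ the zeros of $a_n$ on $S^{2N+1}_\omega$ are
simple and are as follows. There are exactly $N-1$ positive zeros,
\begin{equation}\label{herm}
\omega_{n,i}=1+\frac{2h_i}{\sqrt n}+o(n^{-1/2}),
\end{equation}
where $h_1,\dots,h_{N-1}$ are the zeros of the Hermite polynomial
$H_{N-1}$. In $-1<\omega\le0$ there is no zero if $n+N$ is odd. If $n+N$
is even there is exactly one, and
\begin{equation}\label{neg}
\omega_n\sim-\Bigl(\frac{\pi N}{\sigma_0n}\Bigr)^2,\qquad
\sigma_0=\max_{z>1}\frac{\ln(z^2-1)}{z}\approx0.695 .
\end{equation}}

\medskip
We treat the conical family first. Separation of variables \cite{SV,DFM}
gives the eigenvalues of $-\Delta$ (the Friedrichs extension) as
$\nu^2-c$, where
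$$
\nu=\rho|l|+k+\frac{d-1}2,\qquad c=\frac{(d-1)^2}4 .
$$
Here $l$ is any integer, $k=0,1,\dots$, and the pair $(l,k)$ has
multiplicity $\binom{k+d-2}{k}$. For ${\rm Im}\,\theta>0$ the geometric
series sum to
$$
T(\theta)=\sum e^{i\theta\nu}=\frac2\rho\,(-i\theta)^{-d}\beta(\theta),
$$
\begin{equation}
\beta(\theta)=\frac{\rho\theta}2\cot\frac{\rho\theta}2\,
\Bigl(\frac{\theta/2}{\sin(\theta/2)}\Bigr)^{d-1}
=\sum_{k=0}^\infty b_k(\rho)\,\theta^{2k}.
\end{equation}
Writing $e^{-t\nu^2}$ as a Gaussian integral, we have
$$
K(t)=\frac{e^{ct}}{\sqrt{4\pi t}}
\int_{{\rm Im}\,\theta=\sqrt t}e^{-\theta^2/4t}\,T(\theta)\,d\theta .
$$
On this line $|T(\theta)|\le T(i\sqrt t)=O(t^{-d/2})$, so the part outside
a fixed neighbourhood of $\theta=0$ is exponentially small. Inside it we
replace $\beta$ by its Taylor polynomials and use Hankel's integral
$$
\int_{{\rm Im}\,z=1}e^{-z^2/4}(-iz)^{-s}dz=
\frac{2^{1-s}\pi}{\Gamma((s+1)/2)}
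$$
with $s=d-2k$. The result is
\begin{equation}\label{an}
a_n=\sum_{k=0}^n\frac{c^{n-k}}{(n-k)!}\,\gamma_k\,b_k(\rho),\qquad
\gamma_k=\prod_{i=1}^k2(2i-d-1).
\end{equation}

To display the dependence on $\rho$ we expand the two factors of $\beta$:
$$
\frac{\rho\theta}2\cot\frac{\rho\theta}2
=1-\sum_{j\ge1}\frac{|B_{2j}|}{(2j)!}(\rho\theta)^{2j},
$$
$$
\Bigl(\frac{\theta/2}{\sin(\theta/2)}\Bigr)^{d-1}
=\prod_{l\ge1}\Bigl(1-\frac{\theta^2}{4\pi^2l^2}\Bigr)^{1-d}
=\sum_{k\ge0}s_k\theta^{2k},
$$
where $B_{2j}$ are the Bernoulli numbers. The product shows that $s_k>0$
and $s_{k-1}\le4\pi^2s_k$. Equation (\ref{an}) becomes
\begin{equation}\label{poly}
a_n=A_{n0}-\sum_{j=1}^n\frac{|B_{2j}|}{(2j)!}A_{nj}\,\rho^{2j},\qquad
A_{nj}=\sum_{k=j}^n\frac{c^{n-k}}{(n-k)!}\,\gamma_k\,s_{k-j}.
\end{equation}

For $d=2$ all $\gamma_k$ with $k\ge1$ are negative. Hence $A_{nj}<0$ for
$j\ge1$, and for $n\ge1$ the polynomial $a_n$ has positive derivative on
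$\rho>0$ and tends to $+\infty$. It has a positive zero, necessarily
unique, if and only if $A_{n0}<0$. Since $s_1=1/24$ and $s_2=7/5760$,
$$
4^nn!\,A_{n0}=1-\frac n3-\frac{7n(n-1)}{90}-\dots,
$$
where the omitted terms are negative and occur only for $n\ge3$. This is
positive for $n\le2$ and negative for $n\ge3$, as stated in (A). The first
coefficients are
$$
a_1=\frac{\rho^2+1}6,\qquad a_2=\frac{\rho^4+10\rho^2+1}{180},\qquad
a_3=\frac{2\rho^6+7\rho^4+28\rho^2-5}{2520},
$$
\begin{equation}\label{low}
a_4=\frac{3\rho^8+8\rho^6+14\rho^4+32\rho^2-9}{15120}.
\end{equation}
At $\rho=1$ they take the values $1/3$, $1/15$, $4/315$, $1/315$ of the
round sphere. For $d=3$ only $\gamma_0=1$ and $\gamma_1=-4$ are nonzero,
and $b_1=(1-\rho^2)/12$. Thus $n!\,a_n=1-n(1-\rho^2)/3$, which settles
this case.

For general $d$ the terms of $A_{nj}$ have different signs, and we
compare their sizes. Let $k_*$ be the last index $k\le n$ with
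$\gamma_k\ne0$. For $n\ge10d^2$ it equals $n$ if $d$ is even and
$(d-1)/2$ if $d$ is odd. For $j<k\le k_*$ the modulus of the term $k-1$
of $A_{nj}$, divided by that of the term $k$, is at most
\begin{equation}\label{ratio}
\frac{2\pi^2|c|}{(n-k+1)\,|2k-d-1|}
\le\frac{2\pi^2|c|}{n-(d+1)/2}<\frac12 .
\end{equation}
The first inequality uses $ab\ge a+b-1$ for positive integers $a,b$, and
the second uses $n\ge10d^2$. The term $k=k_*$ therefore outweighs all the
others together. So $A_{nj}$ has the sign of $\gamma_{k_*}$ for
$0\le j\le k_*$, and it vanishes for $j>k_*$. By (\ref{poly}),
$a_n/\gamma_{k_*}$ is positive at $\rho=0$, has negative derivative for
$\rho>0$, and tends to $-\infty$. It has exactly one positive zero, which
is simple.

Because of this monotonicity, $\rho_n$ can be located from the sign of
$a_n$ at fixed $\rho$. If $d$ is odd, (\ref{an}) has a fixed number of
terms, and
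$$
\frac{(n-k_*)!}{c^{n-k_*}\gamma_{k_*}}\,a_n\to b_{k_*}(\rho)
\qquad(n\to\infty).
$$
The polynomial $b_{k_*}$ is strictly decreasing for $\rho>0$. Its value at
$\rho=1$ is proportional to the residue of
$\cos(\theta/2)/\sin^d(\theta/2)$ at the origin. This function is the
derivative of a meromorphic function, so the residue is zero. Hence
$\rho_n\to1$.

If $d$ is even, the ratios $|\gamma_{k-1}/\gamma_k|$ are less than $1$ and
tend to zero. Dominated convergence in the index $n-k$ then shows that for
any sequence $f_k=(f+o(1))\,k^pr^{-2k}$, with $p\ge0$ and $r>0$,
\begin{equation}\label{dom}
\frac1{\gamma_n}\sum_{k=0}^n\frac{c^{n-k}}{(n-k)!}\,\gamma_kf_k
=(f+o(1))\,n^pr^{-2n}.
\end{equation}
This holds uniformly in a parameter if the hypothesis does and $f$ is
bounded. For $0<\rho<1$, $\rho\ne1/2$, the singularities of $\beta$
nearest to the origin are poles of order $d-1$ at $\theta=\pm2\pi$. Their
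principal parts give
$$
b_k(\rho)\sim\pi\rho\cot(\pi\rho)\,s_k,\qquad
s_k\sim\frac{2^{d-1}k^{d-2}}{(d-2)!}\,(2\pi)^{-2k}.
$$
By (\ref{dom}), $a_n/\gamma_n$ has the sign of $\cot\pi\rho$ for large
$n$. Hence $\rho_n\to1/2$.

For $d=2$ the poles at $\pm2\pi$ disappear altogether at $\rho=1/2$, where
$\beta=(\theta/4)^2/\sin^2(\theta/4)$ and
$b_k\sim4k(4\pi)^{-2k}$. They remain in the derivative: uniformly for
$1/4\le\rho\le3/4$,
$$
\partial_\rho b_k=
\bigl(2\,\partial_\rho(\pi\rho\cot\pi\rho)+o(1)\bigr)(2\pi)^{-2k}.
$$
Applying (\ref{dom}) to both sequences, we find
$a_n(1/2)\sim4n(4\pi)^{-2n}\gamma_n$, and
$\partial_\rho a_n\sim-\pi^2(2\pi)^{-2n}\gamma_n$ uniformly between $1/2$
and $\rho_n$. The mean value theorem gives (\ref{rate}) and completes the
proof of (A).

\medskip
We turn to the squashed spheres. On spherical harmonics of bidegree
$(p,q)$ the eigenvalue of $-\Delta$ and its multiplicity are \cite{TF}
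\begin{equation}\label{spec}
(p+q)(p+q+2N)+\omega(p-q)^2,\qquad
\frac{p+q+N}N\binom{p+N-1}{p}\binom{q+N-1}{q}.
\end{equation}
We use the variable
$$
y=\frac{\omega}{1+\omega},\qquad-\infty<y<1 ,
$$
and derive two representations of $a_n$. The first bounds the number of
positive zeros and determines the negative ones. The second shows that the
bound is attained.

Take $\omega>0$ for the moment, and write $e^{-t\omega(p-q)^2}$ as a
Gaussian average of $e^{i(p-q)\theta}$. This averaging over the fibre,
used in \cite{BB} for the sub-Laplacian, gives
\begin{equation}\label{avg}
K(t)=\frac{V_0}{\sqrt{4\pi t\omega}}\int_{-\infty}^\infty
e^{-\theta^2/4t\omega}\,p_t(\theta)\,d\theta .
\end{equation}
Here $V_0$ is the volume of the round sphere, and $p_t(\theta)$ is its heat
kernel between two points separated by the angle $\theta$ on a great
circle. Since $0<p_t(\theta)\le p_t(0)$, the region $|\theta|>1$ gives an
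exponentially small contribution. For $|\theta|\le1$ we have, up to
exponentially small terms \cite{Ca},
$$
p_t(\theta)=\frac{e^{N^2t}}{(4\pi t)^{N+1/2}}\,
(-2t\,\partial_v)^Ne^{-\theta^2/4t},\qquad v=1-\cos\theta .
$$
Put $G_k=\partial_v^k(\theta^2/2)$. By the chain rule,
$$
(-2t\,\partial_v)^Ne^{-\theta^2/4t}
=e^{-\theta^2/4t}\sum_{j=0}^{N-1}(-t)^jF_j(\theta),
$$
where $F_j$ is a sum, with positive coefficients, of the products
$G_{k_1}\cdots G_{k_{N-j}}$ with $k_i\ge1$ and $\sum k_i=N$.

The essential point is that each $F_j$ is the Laplace transform of a
positive function. Differentiating
$G_1=\theta/\sin\theta=\int_0^\infty ds/(\cosh s+\cos\theta)$ with respect
to $v$, we obtain
$$
G_k(i\varphi)=(k-1)!\int_0^\infty\frac{ds}{(\cosh s+\cosh\varphi)^k}
=\frac{(k-1)!}{2^k}\int_{-\infty}^\infty
\frac{ds}{\cosh^ks\,\cosh^k(s+\varphi)} .
$$
The Fourier transform of $\cosh^{-k}s$ is
$2^{k-1}|\Gamma((k+ix)/2)|^2/(k-1)!$. Therefore, for $|\theta|<\pi$,
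$$
G_k(\theta)=\int_{-\infty}^\infty e^{\theta x}u_k(x)\,dx,\qquad
u_k(x)=\frac{2^{k-3}}{\pi(k-1)!}
\Bigl|\Gamma\Bigl(\frac{k+ix}2\Bigr)\Bigr|^4 .
$$
We write $f\asymp g$ when $f/g$ lies between positive constants depending
only on $N$. Stirling's formula gives
$u_k\asymp(1+|x|)^{2k-2}e^{-\pi|x|}$ for $k\le N$. The convolution of two
such functions, with powers $a,b\ge0$ of $1+|x|$, is of the same type with
power $a+b+1$, as one sees by splitting the integral at $0$ and $x$. It
follows that
\begin{equation}\label{w}
F_j(\theta)=\int e^{\theta x}w_j(x)\,dx,\qquad
w_j(x)=w_j(-x)\asymp(1+|x|)^{N+j-1}e^{-\pi|x|}.
\end{equation}
In particular, uniformly in $k\ge0$,
\begin{equation}\label{M}
M_{jk}=\int x^{2k}w_j(x)\,dx\asymp(2k+N+j-1)!\,\pi^{-2k}.
\end{equation}

The two Gaussians in (\ref{avg}) combine into $e^{-\theta^2/4ty}$, and
$V=V_0\sqrt{y/\omega}$. Integration of the Taylor series of $F_j$ gives
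the identity of formal series
$$
\sum_na_nt^n=e^{N^2t}\sum_{j=0}^{N-1}\sum_{k=0}^\infty
(-t)^jM_{jk}\frac{(ty)^k}{k!}.
$$
Equivalently, with $Y=N^2+yx^2$ and $n\ge N-1$,
\begin{equation}\label{mom}
a_n=\sum_{j=0}^{N-1}\frac{(-1)^j}{(n-j)!}\int Y^{n-j}w_j(x)\,dx .
\end{equation}
The coefficient $a_n$ is a polynomial in the curvature and its covariant
derivatives \cite{Gi}, so it is real analytic in $\omega>-1$. Thus
(\ref{mom}) holds for all $y<1$.

Consider the positive zeros. The coefficient of $y^k$ in (\ref{mom}) is
$$
\frac1{k!}\sum_{j=0}^J(-1)^j\frac{N^{2(n-k-j)}}{(n-k-j)!}M_{jk},\qquad
J=\min(N-1,n-k).
$$
By (\ref{M}), for $j<J$ the modulus of the term $j$ divided by that of the
term $j+1$ is at most
$$
\frac{C}{(n-k-j)(k+1)}\le\frac C{n-j},
$$
where $C$ depends only on $N$. For large $n$ the last term therefore
dominates for all $k$ at once, and the coefficient has the sign $(-1)^J$.
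As $k$ runs from $0$ to $n$ this sign changes exactly $N-1$ times. By
Descartes' rule, $a_n$ has at most $N-1$ positive zeros, counted with
multiplicity.

For $y\le0$ we rewrite (\ref{mom}) as
\begin{equation}\label{W}
(-1)^{N-1}n!\,a_n=\int Y^{n-N+1}W_n\,dx,\qquad
W_n=\sum_{j=0}^{N-1}\frac{n!}{(n-j)!}(-Y)^{N-1-j}w_j .
\end{equation}
Now $Y\le N^2$. Where $Y\le0$, all terms of $W_n$ are nonnegative. Where
$0<Y\le N^2$, the terms with $j<N-1$ are smaller than the last one by a
factor $O(1/n)$, because $w_j\le Cw_{N-1}$ by (\ref{w}). Hence for large
$n$, and for all $x$ and all $y\le0$,
\begin{equation}\label{Wpos}
W_n\ge\frac12\,\frac{n!}{(n-N+1)!}\,w_{N-1}>0 .
\end{equation}
If $n+N$ is odd, the power of $Y$ in (\ref{W}) is even, and there is no
zero with $y\le0$. If $n+N$ is even, we differentiate (\ref{mom}) and find
$$
\partial_y\bigl[(-1)^{N-1}n!\,a_n\bigr]
=n\int x^2Y^{n-N}W_{n-1}\,dx>0 .
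$$
The polynomial $(-1)^{N-1}a_n$ is then positive at $y=0$, increasing on
$y\le0$, and tends to $-\infty$ as $y\to-\infty$. It has exactly one
negative zero $y_n$, which is simple.

To locate $y_n$, fix $\sigma>0$ and put $y=-(\pi N/\sigma n)^2$,
$x=\sigma nz/\pi$, so that $Y=N^2(1-z^2)$. By (\ref{w}) and (\ref{Wpos}),
$W_ne^{\sigma n|z|}$ is bounded below by a positive constant and above by
a polynomial in $n$ and $|z|$. The region $|z|<1$ contributes
$N^{2n}e^{o(n)}$ to (\ref{W}); the lower bound comes from $|x|\le1$. By
Laplace's method the region $|z|>1$ contributes
$$
-N^{2n}\exp\Bigl(n\max_{z>1}\,[\ln(z^2-1)-\sigma z]+o(n)\Bigr).
$$
The maximum is positive for $\sigma<\sigma_0$ and negative for
$\sigma>\sigma_0$. So for large $n$ the integral (\ref{W}) is negative in
the first case and positive in the second. This gives
$y_n\sim-(\pi N/\sigma_0n)^2$, and hence (\ref{neg}).

For $N=1$ the sums over $j$ have one term, and the counting above needs no
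restriction on $n\ge1$. Formula (\ref{mom}) reads
\begin{equation}\label{taub}
a_n=\frac{\pi}{4\,n!}\int_{-\infty}^\infty
\frac{(1+yx^2)^n}{\cosh^2(\pi x/2)}\,dx .
\end{equation}
Every even coefficient is positive, and every odd one has exactly one zero.
For example,
\begin{equation}\label{a3}
a_3=\frac{512\omega^3+672\omega^2+420\omega+105}{630(1+\omega)^3}
\end{equation}
vanishes at $\omega\approx-0.492$.

It remains to produce $N-1$ positive zeros when $N\ge2$. For this we
return to (\ref{spec}), with $\omega>0$, and put
$$
P=p+\frac N2,\qquad Q=q+\frac N2,\qquad
\Pi(P)=\prod_{i=1}^{N-1}\Bigl(P-\frac N2+i\Bigr).
$$
The polynomial $\Pi$ has parity $(-1)^{N-1}$. It vanishes at those points
of the lattice $\Lambda=N/2+\mathbb Z$ where $|P|<N/2$. Hence
$$
K(t)=\frac{e^{N^2t}}{N!\,(N-1)!}\sum_{P,Q\in\Lambda,\ P,Q>0}
(P+Q)\,\Pi(P)\,\Pi(Q)\,e^{-t[(P+Q)^2+\omega(P-Q)^2]} .
$$
We may let $Q$ run over the whole of $\Lambda$. Indeed, the terms with
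$Q=0$ vanish, and the map $(P,Q)\mapsto(-Q,-P)$ preserves the region
$P>0>Q$ and reverses the sign of the summand. The quadratic form in the
exponent equals
$$
(1+\omega)(Q-\epsilon P)^2+4yP^2,\qquad\epsilon=2y-1 .
$$
By Poisson summation, the sum over $Q$ can be replaced by an integral with
an exponentially small total error. Define $\phi_m$ by
$\sum a_nt^n=e^{N^2t}\sum\phi_mt^m$. Then
\begin{equation}\label{second}
\sum_m\phi_mt^m\sim\frac{(4t)^N}{(N-1)!}\sum_{P\in\Lambda,\ P>0}
e^{-4tyP^2}\,\Pi(P)\,\bigl\langle(P+Q)\Pi(Q)\bigr\rangle ,
\end{equation}
where the brackets denote the average over a Gaussian variable $Q$ with
mean $\epsilon P$ and variance $\eta=(1-y)/2t$.

The factor $\Pi(P)\langle(P+Q)\Pi(Q)\rangle$ is a finite sum of monomials
$P^a\epsilon^e\eta^r$ with $a$ odd. For each of them we use the standard
expansion
$$
\sum_{P\in\Lambda,\ P>0}P^ae^{-\tau P^2}\sim
\frac{\Gamma((a+1)/2)}{2\tau^{(a+1)/2}}
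+\sum_{k\ge0}\frac{(-\tau)^k}{k!}\,\zeta(-a-2k,P_0).
$$
Here $P_0=1$ for even $N$ and $P_0=1/2$ for odd $N$, and the Hurwitz zeta
function satisfies
$$
\zeta(1-2l,P_0)\sim(-1)^{N+l}\,\frac{2\,(2l-1)!}{(2\pi)^{2l}}
\qquad(l\to\infty).
$$
For large $m$ only the term $k=m-N+r$ contributes to $\phi_m$. The
contribution of the monomial is thus
\begin{equation}\label{rule}
C_m\Bigl(\frac{im}\pi\Bigr)^a\epsilon^e
\Bigl(\frac{2y(1-y)m}{\pi^2}\Bigr)^r(1+o(1)),
\end{equation}
uniformly for $1/4\le y\le3/4$, with the common factor
$$
C_m=\frac{i\,(-4)^N}{\pi(N-1)!}\,\frac{(2m-2N)!}{(m-N)!}
\Bigl(\frac y{\pi^2}\Bigr)^{m-N}.
$$

Now let $\epsilon=s/\sqrt m$ with $s$ bounded. By (\ref{rule}), every
monomial arising from $P^a\langle Q^b\rangle$ contributes
$O(|C_m|\,m^{a+b/2})$. Among the terms of $(P+Q)\Pi(P)\Pi(Q)$, the exponent
$a+b/2$ is largest for $P^NQ^{N-1}$ alone. In this term (\ref{rule})
replaces $P$ by $im/\pi$ and, to leading order, $Q$ by
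$(\sqrt m/\pi)(is+Z/\sqrt2)$, where $Z$ is a standard Gaussian variable.
Since
$$
\bigl\langle(is+Z/\sqrt2)^{N-1}\bigr\rangle=(i/2)^{N-1}H_{N-1}(s),
$$
we obtain, uniformly for bounded $s$,
\begin{equation}\label{phi}
\phi_m=D_m\bigl[H_{N-1}(s)+o(1)\bigr],\qquad
D_m=2^{1-N}\pi^{1-2N}m^{(3N-1)/2}|C_m| .
\end{equation}

Finally, $a_n=\sum_{m\le n}N^{2(n-m)}\phi_m/(n-m)!$. If $\epsilon\sqrt n$
is bounded, so is $\epsilon\sqrt m$ for every $m\le n$. Then
$|\phi_m|\le{\rm const}\cdot D_m$, apart from a fixed number of bounded
terms with small $m$. Since $D_m/D_{m-1}\to\infty$ uniformly, the terms
with $m<n$ add up to $o(D_n)$. Thus
$$
a_n=D_n\bigl[H_{N-1}(\epsilon\sqrt n)+o(1)\bigr].
$$
The polynomial $H_{N-1}$ has $N-1$ simple real zeros $h_i$, so $a_n$
changes sign at points $\epsilon=(h_i+o(1))/\sqrt n$. By the Descartes
bound these are all the positive zeros, and they are simple. The relation
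$\omega=(1+\epsilon)/(1-\epsilon)$ gives (\ref{herm}) and completes the
proof of (B).

\medskip
We can now read off the consequences for the conformal anomaly. On
$R^{2n-2}\times\tilde S^2_\rho$ it is removed by exactly one deformation in
every even dimension $2n\ge6$, and the cone angle $2\pi/\rho_n$ approaches
$4\pi$ exponentially fast. From (\ref{low}), $\rho_3\approx0.413$ and
$\rho_4\approx0.4997$. The first value agrees with \cite{SV}, and the
second corrects the value $0.51$ given there. On conical spaces these
statements concern the integrated anomaly, including the contribution of
the singular set.

On the smooth spaces $R^{2n-3}\times S^3_\omega$ the anomaly is removed,
at every point, by exactly one squashing in dimensions $6,10,14,\dots$. It
cannot be removed in dimensions $4,8,12,\dots$. Formula (\ref{a3}) corrects
the $\omega^3$ and $\omega^2$ terms of the corresponding coefficient in
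\cite{SV}. The obstruction is special to $S^3$: on every higher odd sphere
some squashing removes the anomaly in all sufficiently large even
dimensions. Moreover, (\ref{neg}) and the limit $\rho_n\to1$ for odd $d$
show that arbitrarily small deformations suffice in suitable high
dimensions.

A curvature coupling $\xi R$ is easily included in two cases. On
$\tilde S^d_\rho$ it replaces $c$ by $c-\xi d(d-1)$, which for
$0\le\xi\le1/4$ does not increase $|c|$. Both (\ref{ratio}) and
(\ref{dom}) remain valid, even if $\xi$ depends on $n$. The uniqueness of
$\rho_n$ for $n\ge10d^2$, its limits and (\ref{rate}) therefore persist,
provided the new $c$ is nonzero when $d$ is odd. This covers the conformal
value $\xi=(n-1)/(4n-2)$. On $S^3_\omega$ the scalar curvature is $6+2y$,
and $1+yx^2$ in (\ref{taub}) becomes $1-\xi(6+2y)+yx^2$. For even $n\ge2$
the coefficient is then positive except at $\omega=0$, $\xi=1/6$. For odd
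$n$ it is strictly increasing in the constant $1-\xi(6+2y)$, so it vanishes
exactly on the curve $1-\xi(6+2y)=y/y_n$.

The coefficients themselves have been studied by several authors since
\cite{SV}. Their values to all orders are known for lunes and cone points
of constant curvature \cite{U}, and for the squashed three-sphere
\cite{Do}. Formula (\ref{taub}) is an integral form of Dowker's result.
The zeta functions of conical spheres were analysed in \cite{DFM,SZ}, and
generating functions like $T$ were used in \cite{CDo}. Closed formulae for
round spheres are given in \cite{PK}, and the growth of the coefficients on
symmetric spaces is studied in \cite{GM}. To our knowledge the number and
positions of the zeros, which are the content of (A) and (B), have not been
determined before. We have not made $n_0(N)$ explicit for $N\ge2$, and we
have not classified the zeros of low order for $d\ge4$.

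\end{document}
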